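\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,mathrsfs}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\power}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ssup}{ssup}
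\DeclareMathOperator{\Col}{Col}

\title{Successors of supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E55, 03E35}
\keywords{Axiom of Choice, supercompact cardinals, singular successors, symmetric extensions, elementary embeddings}

\begin{document}
\begin{abstract}
We show that without the Axiom of Choice the successor of a supercompact cardinal can be singular. Starting from a single supercompact cardinal $\kappa$ in $\ZFC$, we construct a symmetric extension in which $\kappa$ is supercompact, in Woodin's sense, and $\cf(\kappa^+)=\kappa$. Given a measurable cardinal above $\kappa$, we can make $\kappa^+$ measurable instead. In both cases we can preserve $\DC_\mu$ for any prescribed $\mu<\kappa$. The cofinality and the amount of Dependent Choice are both optimal. The proof applies a lifting idea of Hayut and Karagila to a collapsing forcing whose image under a supercompact embedding splits as a product.
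\end{abstract}
\maketitle

\section{Introduction}
This note concerns the amount of choice that a supercompact cardinal imposes on its own successor. We mean supercompactness in the sense of Woodin, which asks for elementary embeddings with highly closed targets. This notion has strong consequences in $\ZF$. The successor of a singular limit of supercompact cardinals is regular \cite[Theorem~227]{Woodin}, and if $\kappa$ is supercompact, then $\cf(\kappa^+)\geq\kappa$ (see \cite{Usuba}). This leaves exactly one way for $\kappa^+$ to be singular, and we show that it can occur, relative to one supercompact cardinal. More generally, any strong limit cardinal above $\kappa$ of cofinality at least $\kappa$ can be turned into $\kappa^+$ while $\kappa$ stays supercompact, and if that cardinal was measurable, it remains so. We thus obtain analogues of the models of Feferman--Levy \cite{FL} and Jech \cite{Jech:1968} with a supercompact cardinal in the role of $\omega$.

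The closest earlier result is due to Hayut and Karagila \cite{HK:Critical}. They used supercompact Radin forcing to obtain a singular successor for a \emph{critical} cardinal, which is the embedding version of a measurable cardinal. To our knowledge the supercompact case has remained open. One obstacle is the closure of the target model: Karagila and Yuan \cite{KY} showed that even countable closure can be lost in a symmetric extension, and asked how to control it. Recently Duncan, Goldberg, and Karagila \cite{DGK} preserved a supercompact cardinal $\kappa$ in a symmetric extension where choice is restored by collapsing $V_\kappa$, but not by collapsing any smaller $V_\alpha$. In such a model $\kappa^+$ is regular (Proposition~\ref{prop:no-svc}). They also proved that the successor of a supercompact cardinal is regular under Usuba's {\L}o\'s Property. Our theorem shows that this hypothesis cannot be dropped, and in our model not even the collapse of $V_\kappa$ restores choice.

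We build on the lifting argument of \cite{HK:Small}, whose point is that the target model may have more supports than those coming from the domain. We use the additional supports to let the target model compute initial segments of the embedding, and this is the source of its closure. The forcing is a variant of Woodin's fast function forcing (see \cite[\S1]{Hamkins}) whose values form a chain in $\power_\kappa(\lambda)$. The use of such a chain to collapse cardinals comes from supercompact Radin forcing, and the factorisation at a member of the chain is familiar from forcing with side conditions, as in \cite{Neeman}.

\section{Technical preliminaries}
Our ground model $V$ satisfies $\ZFC$, and $q\leq p$ means that $q$ is the stronger condition. For a transitive class $W$ we write $W_\alpha$ for its $\alpha$th rank initial segment. We refer to \cite{Jech2003,Cummings} for the standard facts on forcing and on lifting embeddings to generic extensions.

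For a set of ordinals $x$, let $\ssup x=\sup\{\xi+1\mid\xi\in x\}$. If $h$ is an order preserving map from a set of ordinals containing $x\cup y$ into the ordinals, then
\begin{equation}\label{eq:cut}
h``(y\cap\ssup x)=(h``y)\cap\ssup(h``x).
\end{equation}

\subsection{Symmetric extensions}
It will be convenient to describe symmetric extensions by parameters rather than by groups. Let $G$ be a $V$-generic filter and let $X\in V[G]$ be a set of subsets of $V$. We say that a set is \textit{$X$-definable} if it is definable in $\tup{V[G],\in,V}$ from finitely many parameters in $V\cup X\cup\{X\}$.

\begin{theorem}[Grigorieff \cite{Grigorieff}]\label{thm:grigorieff}
The class of hereditarily $X$-definable sets is a transitive model of $\ZF$ which contains $V\cup\{X\}$, and it is a symmetric extension of $V$.
\end{theorem}

The members of $X$ play the role of supports. For $v=\tup{\rho,\varphi,w}$ with $w,\vec z\in V[G]_\rho$ let
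\[F(v,\vec z\,)=\{y\in V[G]_\rho\mid V[G]_\rho\models\varphi(y,w,\vec z\,)\},\]
and let $F(v,\vec z\,)=\varnothing$ in all other cases. By reflection, a set is definable in $\tup{V[G],\in,V}$ from $\vec z$ and elements of $V$ if and only if it is $F(v,\vec z\,)$ for some $v\in V$.

Following \cite{HK:Small}, we call a set of ordinals $A\in V[G]$ \textit{essentially small with respect to $\lambda$} if $V[A]$ is an extension of $V$ by a forcing of size ${<}\lambda$.

\begin{theorem}[Jech \cite{Jech:1968}; see {\cite[Theorem~2.7]{HK:Small}}]\label{thm:jech}
Suppose that $\lambda$ is measurable in $V$, that $W$ is a model of $\ZF$ between $V$ and $V[G]$, and that all subsets of $\lambda$ in $W$ are essentially small with respect to $\lambda$. Then $\lambda$ is measurable in $W$.
\end{theorem}

Let us recall how Hayut and Karagila \cite{HK:Small} lift $j\colon V\to M$ through a symmetric system $\tup{\PP,\sG,\sF}$. They factor $j(\PP)$ as $\PP\times\RR$ and find in $V$ an $M$-generic filter for $\RR$. They then observe that $j``\sF$ need not generate $j(\sF)$: it suffices that each $K\in j(\sF)$ contains $j``K_0$ for some $K_0\in\sF$. This is their condition (3'). Its counterpart for parameters is that each member of $j(X)$ can be computed from a member of $X$ and an element of $V$. We will verify this in Lemma~\ref{lem:factor} and derive the lifting from it directly.

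\subsection{Supercompact cardinals without choice}
In this subsection we work in $\ZF$. An uncountable cardinal $\kappa$ is \textit{inaccessible} if no member of $V_\kappa$ can be mapped cofinally into $\kappa$.

\begin{definition}[{Woodin \cite[Definition~220]{Woodin}}]\label{def:sc}
A cardinal $\kappa$ is \textit{supercompact} if for every $\eta\geq\kappa$ there are $\beta\geq\eta$, a transitive set $N$ which contains every function from $V_\eta$ to $N$, and an elementary embedding $j\colon V_\beta\to N$ with critical point $\kappa$ and $j(\kappa)>\eta$.
\end{definition}

Supercompact cardinals are inaccessible. The following known results limit what we can hope to prove.

\begin{theorem}\label{thm:limits}
Let $\kappa$ be a supercompact cardinal.
\begin{enumerate}
\item $\cf(\kappa^+)\geq\kappa$ \textup{(\cite[\S3]{Usuba})}.
\item If $V_\kappa\models\ZFC$, then $\kappa^+$ is regular and not measurable \textup{(\cite[Proposition~3.7]{HK:Critical})}.
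\end{enumerate}
\end{theorem}

The hypothesis of (2) holds if $\DC_\mu$ holds for all $\mu<\kappa$, since the Hartogs number of any member of $V_\kappa$ is below $\kappa$.

Blass's principle $\SVC(S)$ states that every non-empty set is a surjective image of $S\times\rho$ for some ordinal $\rho$. It implies that $\Col(\omega,S)$ forces the Axiom of Choice \cite{Blass}.

\begin{proposition}\label{prop:no-svc}
Suppose that $\kappa$ is inaccessible and $\kappa^+$ is singular. Then no forcing $\QQ\subseteq V_\kappa$ forces the Axiom of Choice. In particular, $\SVC(V_\kappa)$ fails.
\end{proposition}
\begin{proof}
If $f$ is a partial function from $V_\kappa$ to the ordinals, then $f``V_\alpha$ has order type ${<}\kappa$ for every $\alpha<\kappa$, so the range of $f$ has size at most $\kappa$. The possible values of a $\QQ$-name for a function $\kappa\to\kappa^+$ form the range of a partial function on $\QQ\times\kappa\subseteq V_\kappa$. So $\kappa^+$ is not collapsed, and it is a singular successor cardinal in the extension.
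\end{proof}

\section{Successors of supercompact cardinals}
Both of our consistency results come from one construction.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a supercompact cardinal, let $\mu<\kappa$ be an infinite cardinal, and let $\lambda>\kappa$ be a strong limit cardinal with $\cf(\lambda)\geq\kappa$. There is a symmetric extension $W$ such that:
\begin{enumerate}
\item $W\models\DC_\mu$.
\item In $W$ every ordinal below $\lambda$ has cardinality at most $\kappa$.
\item Every set of ordinals in $W$ is essentially small with respect to $\lambda$.
\item $\kappa$ is supercompact in $W$.
\end{enumerate}
In particular, $\lambda=(\kappa^+)^W$.
\end{theorem}

We prove (1)--(3) in \S\ref{sec:collapse} and (4) in \S\ref{sec:lift}. For the last assertion, note that $\lambda$ is a cardinal in $W$ by (3), and $\kappa$ is a cardinal in $W$ by (4).

\subsection{The collapse}\label{sec:collapse}
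Let $I$ be the set of inaccessible cardinals in the interval $(\mu,\kappa)$. A \textit{node} is a pair $\tup{u,x}\in V$ with $u\subseteq x\in\power_\kappa(\lambda)^V$. A \textit{chain} is a function $e$, not necessarily in $V$, which assigns a node $e(\alpha)=\tup{u^e_\alpha,x^e_\alpha}$ to each $\alpha$ in some subset of $I$, such that
\[x^e_\alpha\subseteq u^e_\beta\quad\text{and}\quad|x^e_\alpha|^V<\beta\qquad\text{whenever }\alpha<\beta\text{ are in }\dom e.\]
We refer to the members of $\dom e$ as \textit{levels}. If $h\in V$ is an order preserving map defined on all the sets $x^e_\alpha$, we write $he$ for the function $\alpha\mapsto\tup{h``u^e_\alpha,h``x^e_\alpha}$.

Our forcing $\PP$ consists of the chains $p\in V$ with Easton support, that is, $|\dom p\cap\beta|<\beta$ for every inaccessible $\beta\leq\kappa$. It is ordered by reverse inclusion. As all levels are above $\mu$, the union of at most $\mu$ pairwise compatible conditions is a condition, so $\PP$ adds no $\mu$-sequences of elements of $V$.

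For $p\in\PP$ let $y_p=\bigcup\{x^p_\alpha\mid\alpha\in\dom p\}$, which is a set of size ${<}\kappa$. We can extend $p$ by placing any node $\tup{u,x}$ with $y_p\subseteq u$ at any sufficiently large level in $I$.

Let $G\subseteq\PP$ be a $V$-generic filter and let $c=\bigcup G$. A condition contained in $c$ is compatible with every member of $G$, so $G=\{p\in\PP\mid p\subseteq c\}$. We call chains which arise from $V$-generic filters in this way \textit{generic}.

\begin{definition}
A \textit{move} is a triple $m=\tup{\beta,u,u'}$, where $\beta\in I$ and $u,u'\in\power_\kappa(\lambda)^V$ have the same order type. It \textit{applies} to a chain $e$ if $\beta\in\dom e$, $u=u^e_\beta$, and $u'\subseteq x^e_\beta$. In this case, letting $h\colon u\to u'$ be the order isomorphism, $me$ is the chain which agrees with $h(e\restriction\beta)$ below $\beta$, has the node $\tup{u',x^e_\beta}$ at $\beta$, and agrees with $e$ above $\beta$. We write $e\sim e'$ if $e'$ is obtained from $e$ by finitely many moves.
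\end{definition}

The move $\tup{\beta,u',u}$ undoes $m$, so $\sim$ is an equivalence relation. If $m$ applies to a condition $p$, then $q\mapsto mq$ is an isomorphism of $\PP\restriction p$ with $\PP\restriction mp$. Hence if $e$ is generic and $e'\sim e$, then $e'$ is generic and $V[e']=V[e]$.

\begin{definition}
Let $e$ be a chain and let $p\subseteq e$ be a condition. The \textit{trace} of $e$ on $p$ is
\[T(e,p)=\bigl\{\tup{\alpha,\gamma,\ u^e_\gamma\cap\ssup x^p_\alpha,\ x^e_\gamma\cap\ssup x^p_\alpha}\bigm|\alpha\in\dom p,\ \gamma\in\dom e,\ \alpha\leq\gamma\bigr\}.\]
We call the quadruple which begins with $\alpha,\gamma$ the \textit{$(\alpha,\gamma)$-entry}. Let
\[X(e)=\{T(e',p)\mid e'\sim e,\ p\in\PP,\ p\subseteq e'\}.\]
\end{definition}

Every trace is a subset of $V$, and $p$ can be read from the $(\alpha,\alpha)$-entries of $T(e,p)$. Let $X=X(c)$, and let $W$ be the class of hereditarily $X$-definable sets. By Theorem~\ref{thm:grigorieff}, $W$ is a symmetric extension of $V$.

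\begin{lemma}\label{lem:support}
If $y$ is $X$-definable, then there is $p\in G$ such that for every $q\leq p$ in $G$ there is $v\in V$ with $y=F(v,T(c,q),X)$.
\end{lemma}
\begin{proof}
If $p\subseteq q\subseteq e$, then $T(e,p)$ is obtained from $T(e,q)$ by discarding the entries whose first coordinate is not in $\dom p$. So it is enough to show that every member of $X$ can be computed from an element of $V$ and $T(c,p)$, for some $p\in G$.

Suppose that $m=\tup{\beta,u,u'}$ applies to $e$, with isomorphism $h$, and that $p\subseteq e$ is a condition with $\beta\in\dom p$. We compute the $(\alpha,\gamma)$-entry of $T(me,mp)$ from $T(e,p)$ and $m$.
\begin{itemize}
\item If $\beta\leq\alpha$, the entry is unchanged, except that $u$ is replaced by $u'$ when $\alpha=\gamma=\beta$.
\item If $\gamma<\beta$, then by \eqref{eq:cut} we apply $h$ to the two sets in the old entry.
\item If $\alpha<\beta\leq\gamma$, then $h``x^p_\alpha\subseteq x^p_\beta$. So we intersect the two sets in the new $(\beta,\gamma)$-entry with $\ssup(h``x^p_\alpha)$.
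\end{itemize}

Now let $T(c',p')\in X$, and fix finitely many moves leading from $c$ to $c'$. By adding finitely many nodes of $c'$ to $p'$, we may assume that the levels of these moves lie in $\dom p'$. Undoing the moves takes $p'$ to a condition $p\subseteq c$, and by the above $T(c',p')$ is computed from $T(c,p)$ and the sequence of moves.
\end{proof}

\begin{proposition}
$W$ is closed under $\mu$-sequences in $V[G]$. Consequently, $W\models\DC_\mu$.
\end{proposition}
\begin{proof}
Given $\tup{y_\xi\mid\xi<\mu}\in V[G]$ with each $y_\xi\in W$, choose $p_\xi\in G$ for $y_\xi$ as in Lemma~\ref{lem:support}. The sequence of these conditions is in $V$, and so their union $q$ is in $G$. Choose $v_\xi\in V$ with $y_\xi=F(v_\xi,T(c,q),X)$. Then $\tup{v_\xi\mid\xi<\mu}\in V$, so $\tup{y_\xi\mid\xi<\mu}$ is $X$-definable. As $V[G]\models\ZFC$, $\DC_\mu$ in $W$ follows.
\end{proof}

\begin{proposition}
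In $W$ every $\delta<\lambda$ has cardinality at most $\kappa$.
\end{proposition}
\begin{proof}
By genericity, $\lambda$ is the increasing union of the sets $x^c_\gamma$. Let $\alpha$ be such that $\delta\in x^c_\alpha$. From $T(c,c\restriction\{\alpha\})$ we can define the sequence $\tup{x^c_\gamma\cap\delta\mid\gamma\in\dom c\setminus\alpha}$. So in $W$, $\delta$ is the union of at most $\kappa$ sets of ordinals, each of order type ${<}\kappa$.
\end{proof}

\begin{proposition}
Every set of ordinals in $W$ is essentially small with respect to $\lambda$.
\end{proposition}
\begin{proof}
Let $A=F(v,T(c,p),X)$ be a set of ordinals, where $v\in V$ and $p\in G$. Let $\BB$ be the Boolean completion of $\PP\restriction p$, let $\dot c$ be the canonical name for the generic chain, and let $\dot A$ be a name for the set of ordinals in $F(\check v,T(\dot c,\check p),X(\dot c))$. Let $\delta=\ssup y_p$. Since $\cf(\lambda)\geq\kappa$, we have $\delta<\lambda$.

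For $q\leq p$ let $\pi_q$ be the transitive collapse of $y_q$, and define the \textit{type} of $q$ to be $\tup{y_q\cap\delta,\pi_qq}$. As $\pi_qq\in V_\kappa$, there are at most $\nu=2^{|\delta|}\cdot\kappa<\lambda$ types.

Suppose that $q,q'\leq p$ have the same type. Then $h=\pi_{q'}^{-1}\circ\pi_q$ is the order isomorphism of $y_q$ with $y_{q'}$, and $hq=q'$. Since $y_q\cap\delta=y_{q'}\cap\delta$, we have $(h``z)\cap\delta=z\cap\delta$ for all $z\subseteq y_q$. Let $r$ extend $q$ by the node $\tup{y_q,y_q\cup y_{q'}}$ at a large enough level $\beta$, and let $m=\tup{\beta,y_q,y_{q'}}$. Then $m$ applies to $r$ and $mr\leq q'$. We say that $\tup{m,r}$ \textit{connects} $q$ to $q'$.

If $e\supseteq r$ is a generic chain, then $m$ does not change the intersection of any node of $e$ with $\delta$, and so $T(me,p)=T(e,p)$. Also $X(me)=X(e)$ and $V[me]=V[e]$. Therefore $e$ and $me$ interpret $\dot A$ in the same way.

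Each such $m$ induces an isomorphism of $\BB\restriction r$ with $\BB\restriction mr$. Let $\BB_0$ be the set of all $b\in\BB$ such that $m(b\wedge r)=b\wedge mr$ for every connecting pair $\tup{m,r}$. This is a complete subalgebra of $\BB$, and we have just seen that it contains the Boolean value of $\check\xi\in\dot A$ for all $\xi$. So $V[A]$ is a generic extension of $V$ by a complete subalgebra of $\BB_0$.

Finally, we claim that $b\in\BB_0$ is determined by the set of types of the conditions below it. Suppose that $b,b'\in\BB_0$ and $b\nleq b'$, and take $q\leq b\wedge\lnot b'$. If $q'$ has the same type as $q$, let $\tup{m,r}$ connect $q$ to $q'$. Then $r\leq\lnot b'$, so $mr\leq\lnot b'$, and thus $q'\nleq b'$. This proves the claim, and so $|\BB_0|\leq2^\nu<\lambda$.
\end{proof}

\subsection{Preserving supercompactness}\label{sec:lift}
Fix $\eta\geq\kappa$. In $V$, let $\theta>\lambda,\eta$ be a $\beth$-fixed point of cofinality $\kappa$. Then $|\PP|<\theta=\theta^{<\kappa}$, and $2^\theta=\theta^+$ by Solovay's theorem that the Singular Cardinal Hypothesis holds above a strongly compact cardinal \cite[Theorem~20.8]{Jech2003}. Let $j\colon V\to M$ be the ultrapower by a normal fine measure on $\power_\kappa(\theta)$. So $M$ is closed under $\theta$-sequences and $j(\kappa)>\theta$.

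Let $\iota=j\restriction\lambda$. Then $\PP,\iota\in M$, and $j(p)=\iota p$ for all $p\in\PP$. Let $a\in j(\PP)$ be the condition whose only level is $\kappa$, with
\[a(\kappa)=\tup{j``\lambda,\ (j``\lambda)\cup\theta},\]
and let $\RR=\{r\in j(\PP)\mid r\leq a,\ \dom r\cap\kappa=\varnothing\}$. In any extension of $a$, the nodes below level $\kappa$ consist of subsets of $j``\lambda$ of size ${<}\kappa$. It follows that $\tup{p,r}\mapsto j(p)\cup r$ is an isomorphism, in $M$, of $\PP\times\RR$ with $j(\PP)\restriction a$.

Since $|x^a_\kappa|^M=\theta$, all the levels of a condition in $\RR$, other than $\kappa$, are above $\theta$. Together with the closure of $M$, this shows that in $V$,
\begin{equation}\label{eq:closed}
\text{the union of at most $\theta$ pairwise compatible members of $\RR$ is in $\RR$.}
\end{equation}
There are at most $|j(\power(\PP))|\leq2^\theta=\theta^+$ dense subsets of $\RR$ in $M$, so we can fix an $M$-generic filter $H\subseteq\RR$ with $H\in V$. Let $d=\bigcup H$. As before, $H=\{r\in\RR\mid r\subseteq d\}$.

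The filter $G$ is $M[H]$-generic, so $G\times H$ generates an $M$-generic filter $G^*\subseteq j(\PP)$ which contains $j``G$. Writing $M^*=M[G^*]=M[H][G]$, we can lift $j$ to an elementary embedding
\[j\colon\tup{V[G],\in,V}\to\tup{M^*,\in,M},\qquad j(c)=c^*=\iota c\cup d.\]
Let $X^*=j(X)$, let $F^*$ be the function $F$ as defined in $M^*$, and let $N$ be the class of hereditarily $X^*$-definable sets in the sense of $\tup{M^*,\in,M}$. Then $j\restriction W\colon W\to N$ is elementary. We need to show that this embedding is amenable to $W$, and that $N$ is closed under $W_\eta$-sequences in $W$.

We will use two standard consequences of $|\PP|<\theta$. Every subset of $V$ of size at most $\theta$ in $V[G]$ is covered by a set of size $\theta$ in $V$. And $M[G]$ is closed under $\theta$-sequences in $V[G]$, so it contains every set whose transitive closure has size at most $\theta$ in $V[G]$. Both $W_\eta$ and $X$ are such sets.

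\begin{lemma}\label{lem:factor}
$X^*$ and $j\restriction X$ belong to $W$, and $X$ belongs to $N$.
\end{lemma}
\begin{proof}
Let $E\in V$ be the set of chains, in the sense of $j(\PP)$, which are obtained from $d$ by finitely many moves of $M$. Moves preserve order types, so for $e\in E$ there is an order isomorphism $h_e\colon\lambda\to u^e_\kappa$. It lies in $M$, and $h_d=\iota$.

We claim that the chains equivalent to $c^*$ are exactly those of the form $h_ec'\cup e$, where $c'\sim c$ and $e\in E$. Indeed, $c^*=h_dc\cup d$ has this form. A move $m$ of $M$ at a level ${\geq}\kappa$ applies to $h_ec'\cup e$ if and only if it applies to $e$, and the result is $h_{me}c'\cup me$. The moves of $M$ at a level $\beta<\kappa$ which apply to $h_ec'\cup e$ are exactly the triples $\tup{\beta,h_e``u,h_e``u'}$, where $m=\tup{\beta,u,u'}$ is a move of $V$ which applies to $c'$, and the result is $h_e(mc')\cup e$. This proves the claim. The last case also shows that $j(c')=\iota c'\cup d$ for every $c'\sim c$.

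The conditions of $j(\PP)$ which are contained in $h_ec'\cup e$ are exactly the unions $h_ep\cup r$, where $p\subseteq c'$ is in $\PP$ and $r\subseteq e$ is in $j(\PP)$. Let $t=T(c',p)$. The $(\alpha,\gamma)$-entries of $T(h_ec'\cup e,h_ep\cup r)$ are of three kinds.
\begin{enumerate}
\item[(a)] If $\gamma<\kappa$, then by \eqref{eq:cut} the entry is the image under $h_e$ of the $(\alpha,\gamma)$-entry of $t$.
\item[(b)] If $\alpha<\kappa\leq\gamma$, the entry records the intersections of $u^e_\gamma$ and $x^e_\gamma$ with $\ssup(h_e``x^p_\alpha)$.
\item[(c)] If $\kappa\leq\alpha$, it is the $(\alpha,\gamma)$-entry of $T(e,r)$.
\end{enumerate}
Since $p$ can be read from $t$, this trace is given by an absolute function $\Theta(t,e,r)$. Therefore
\[X^*=\{\Theta(t,e,r)\mid t\in X,\ e\in E,\ r\in j(\PP),\ r\subseteq e\},\]
and $j(t)=\Theta(t,d,\varnothing)$ for $t\in X$. As $E,d,j(\PP)\in V$, both $X^*$ and $j\restriction X$ are in $W$.

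Conversely, suppose that $\Theta(t,e,r)$ has a $(\kappa,\kappa)$-entry. This entry gives us $u^e_\kappa$, and hence $h_e$, so we can recover $t$ from the entries of kind (a). Every $t\in X$ is recovered in this way from $\Theta(t,d,a)$. This procedure can be carried out in $N$, so $X\in N$.
\end{proof}

Let $\Gamma$ be the set of $V$-generic filters $G'\subseteq\PP$ such that $V[G']=V[G]$. The models $V$ and $M$ have the same dense subsets of $\PP$ and the same nice names for subsets of $\PP$, while $V[G]$ and $M^*$ have the same subsets of $\PP$. So in both $V[G]$ and $M^*$ we can define $\Gamma$ as the set of $M$-generic filters $G'\subseteq\PP$ for which every subset of $\PP$ lies in $M[G']$. Moreover, $M^*=M[H][G']$ for every $G'\in\Gamma$.

\begin{proposition}\label{prop:amenable}
$N\subseteq W$, and $j\restriction W_\beta\in W$ for every $\beta$.
\end{proposition}
\begin{proof}
The classes $M$ and $j\restriction V$ are definable in $V$. By the preceding paragraph, $M^*$ is definable in $\tup{V[G],\in,V}$ from elements of $V$, and hence so is $F^*$. As $X^*\in W$, every set which is $X^*$-definable in $M^*$ is $X$-definable in $V[G]$. So $N\subseteq W$.

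For $v\in V$ and $t\in X$ we have
\[j(F(v,t,X))=F^*(j(v),j(t),X^*).\]
By Lemmas~\ref{lem:support} and~\ref{lem:factor}, this shows that $j\restriction W_\beta$ is $X$-definable. It is a subset of $W$, so it belongs to $W$.
\end{proof}

\begin{lemma}\label{lem:local}
$W\cap M[G]\subseteq N$.
\end{lemma}
\begin{proof}
The class $W\cap M[G]$ is transitive, so it is enough to show that each of its members, $y$, is $X^*$-definable in $M^*$. Let $\dot y\in M$ be a $\PP$-name for $y$, and write $y=F(v,t,X)$ with $v\in V$, $p\in G$, and $t=T(c,p)$. Let $q\leq p$ be a condition in $G$ which forces over $V$ that $\dot y=F(\check v,T(\dot c,\check p),X(\dot c))$.

Suppose that $G'\in\Gamma$ contains $q$, and that $c'=\bigcup G'$ satisfies $T(c',p)=t$ and $X(c')=X$. Since $V[G']=V[G]$, we have $\dot y^{G'}=F(v,t,X)=y$. At least one such filter exists, namely $G$. Both $\PP$ and the set of moves of $V$ belong to $M$, so $M^*$ computes $T(c',p)$ and $X(c')$ correctly. Thus $y$ is definable in $M^*$, as the common value of these $\dot y^{G'}$, from $t$, $X$, and elements of $M$. By Lemma~\ref{lem:factor}, $t$ and $X$ are in $N$.
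\end{proof}

We come to the closure of the target model. Here we use traces on conditions which extend $a$. These are not in the range of $j$, and a single one of them is enough to compute $j(t)$ from $t$ for all $t\in X$.

\begin{proposition}\label{prop:closed}
If $f\colon W_\eta\to N$ is in $W$, then $f\in N$.
\end{proposition}
\begin{proof}
By elementarity, Lemma~\ref{lem:support} holds in $M^*$. Working in $V[G]$, choose for each $y\in W_\eta$ some $p_y\in G$ and $r_y\in H$ such that $j(p_y)\cup r_y$ is as in that lemma for $f(y)$. All the $r_y$ lie in a subset of $H$ which belongs to $V$ and has size at most $\theta$ there. Let $r$ be the union of this subset. By \eqref{eq:closed}, $r\in\RR$, and since $r\subseteq d$, we have $r\in H$. So each $f(y)$ is definable in $M^*$ from an element of $M$, from $X^*$, and from
\[T(c^*,j(p_y)\cup r)=\Theta(T(c,p_y),d,r).\]

Let $t^*=T(c^*,r)=T(d,r)\in X^*$. We claim that $\Theta(t,d,r)$ can be computed from $t$, $\iota$, and $t^*$, for every $t\in X$. This is clear for the entries of kinds (a) and (c). For kind (b), note that $r\leq a$, so the $(\kappa,\gamma)$-entries of $t^*$ give the intersections of $u^d_\gamma$ and $x^d_\gamma$ with $\ssup x^a_\kappa$ for all $\gamma\in\dom d$. This suffices, since $\iota``x\subseteq x^a_\kappa$ for every $x\subseteq\lambda$.

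Therefore for each $y\in W_\eta$ there are $s\in M$ and $t\in X$ with $f(y)=F^*(s,t,t^*,X^*)$. Covering once more, we find in $V$ a sequence $\vec s=\tup{s_\xi\mid\xi<\theta}$ of elements of $M$ which lists a suitable $s$ for every $y$. Then $\vec s\in M$. Let
\[S=\{\tup{y,t,\xi}\in W_\eta\times X\times\theta\mid f(y)=F^*(s_\xi,t,t^*,X^*)\}.\]
The parameters in this definition are in $W$, and $F^*$ is definable in $\tup{V[G],\in,V}$ from elements of $V$, so $S\in W$. The transitive closure of $S$ has size at most $\theta$ in $V[G]$, so $S\in M[G]$. By Lemma~\ref{lem:local}, $S\in N$, and likewise $W_\eta\in N$. Now $f$ is a subset of $N$ which is definable in $M^*$ from $S$, $\vec s$, $t^*$, and $X^*$. Hence $f\in N$.
\end{proof}

The next proposition is the last step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
$\kappa$ is supercompact in $W$.
\end{proposition}
\begin{proof}
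Let $\beta=\theta^+$. By Proposition~\ref{prop:amenable}, the elementary embedding $j\restriction W_\beta\colon W_\beta\to N_{j(\beta)}$ and its target are in $W$. Its critical point is $\kappa$, and $j(\kappa)>\eta$.

Since $j\restriction V$ is the ultrapower by a measure on a set of size $\theta$, it is continuous at $\beta$. So $j(\beta)$ has cofinality $\theta^+$ in $V[G]$. Thus every $f\colon W_\eta\to N_{j(\beta)}$ in $W$ has rank below $j(\beta)$, and by Proposition~\ref{prop:closed} it belongs to $N_{j(\beta)}$. As $\eta$ was arbitrary, Definition~\ref{def:sc} is satisfied in $W$.
\end{proof}

\subsection{Singular and measurable successors}
\begin{theorem}\label{thm:singular}
Let $\kappa$ be a supercompact cardinal and let $\mu<\kappa$ be an infinite cardinal. There is a symmetric extension satisfying $\DC_\mu$ in which $\kappa$ is supercompact and $\cf(\kappa^+)=\kappa$. In this extension $\SVC(\power(\kappa))$ holds, but no forcing contained in $V_\kappa$ forces the Axiom of Choice.
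\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda=\beth_{\kappa+\kappa}$. As $\cf^V(\lambda)=\kappa$ and $\kappa$ is regular in $W$, we have $W\models\cf(\kappa^+)=\kappa$. The assertion about forcing is Proposition~\ref{prop:no-svc}.

It remains to verify $\SVC(\power(\kappa))$. Given a non-empty $Y\in W$, there is some $\rho$ such that every member of $Y$ is $F(v,t,X)$ with $v\in V_\rho$ and $t\in X$. The resulting partial surjection from $V_\rho\times X$ onto $Y$ is in $W$, and $V_\rho$ is well-orderable, so $W\models\SVC(X)$. Each trace is a subset of $(\kappa^2\times\power_\kappa(\delta)^2)^V$ for some $\delta<\lambda$. Fix in $V$ enumerations of these sets in order types below $\lambda$. Then each trace is coded by an ordinal $\delta$ and a bounded subset of $\lambda$. Since $\lambda=\kappa^+$ in $W$, $\power(\kappa)$ maps onto the set of bounded subsets of $\lambda$ there. So $\power(\kappa)\times\lambda$ maps onto $X$.
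\end{proof}

\begin{theorem}\label{thm:measurable}
Let $\kappa$ be a supercompact cardinal, let $\lambda>\kappa$ be a measurable cardinal, and let $\mu<\kappa$ be an infinite cardinal. There is a symmetric extension satisfying $\DC_\mu$ in which $\kappa$ is supercompact and $\kappa^+$ is measurable.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:jech}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:limits}, the assumption $\cf(\lambda)\geq\kappa$ in Theorem~\ref{thm:main} is necessary, and in neither of the last two theorems can we have $\DC_\mu$ for all $\mu<\kappa$ at once. Theorem~\ref{thm:singular} also gives a non-trivial failure of choice with a supercompact cardinal, as requested in \cite[Question~3.11]{HK:Critical}, and this failure is already witnessed by sets of ordinals.
\end{remark}

\subsection{The second supercompact?}
A cardinal $\nu$ is \textit{$\omega$-J\'onsson} if for every $f\colon[\nu]^\omega\to\nu$ there is $A\in[\nu]^\nu$ with $f``[A]^\omega\neq\nu$. Duncan, Goldberg, and Karagila \cite[\S3.1]{DGK} prove the following in $\ZF$. If $\kappa_0$ is supercompact and there are arbitrarily large regular cardinals which are not $\omega$-J\'onsson, then some inner model containing all sets of ordinals satisfies $\SVC(\power(\kappa_0))$. This shows that there is a real obstacle to repeating our construction at a second supercompact cardinal.

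\begin{proposition}[$\ZF$]
Suppose that $\kappa_0<\kappa$ are supercompact and $\kappa^+$ is singular. Then every sufficiently large regular cardinal is $\omega$-J\'onsson.
\end{proposition}
\begin{proof}
Otherwise, consider the inner model just mentioned. As it contains all sets of ordinals, $\kappa$ is an inaccessible cardinal with a singular successor there. It also satisfies $\SVC(V_\kappa)$, since $\power(\kappa_0)\subseteq V_\kappa$. This contradicts Proposition~\ref{prop:no-svc}.
\end{proof}

\begin{question}
Is it consistent, relative to large cardinals compatible with the Axiom of Choice, that the second supercompact cardinal has a singular successor?
\end{question}
\begin{question}
Can $\kappa$ be supercompact while both $\kappa^+$ and $\kappa^{++}$ are measurable?
\end{question}

\end{document}
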